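# Closed formulas for all Eisenstein series of the Weil representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate in closed form the Fourier coefficients of the Eisenstein series for the Weil representation attached to any isotropic element, twisted by any Dirichlet character. The formula holds in every weight, for every value of the spectral parameter, and at every prime, including 2. It contains no representation numbers. Each Euler factor is built from Gauss sums and at most one Legendre or Kloosterman sum over $\mathbb F_p$, and all nondegenerate sums of these two kinds occur. If the $p$-component of the character has order greater than 2, the Euler factor at $p$ has at most two nonzero terms.

## 1. Introduction

Let $L$ be a nondegenerate even lattice of signature $(b^+,b^-)$ and rank $m\ge1$, with quadratic form $Q$, bilinear form $(\cdot,\cdot)$ and dual $L'$. Let $\rho_A^*$ be the dual Weil representation of $\mathrm{Mp}_2(\mathbb Z)$ on $\mathbb C[A]$, where $A=L'/L$. Fix $k\in\frac12\mathbb Z$ with $\kappa=k+(b^+-b^-)/2\in\mathbb Z$. Write $\tau=x+iy$ and $\mathrm e(z)=e^{2\pi iz}$.

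Let $\beta\in L'$ satisfy $Q(\beta)\in\mathbb Z$, let $N$ be its order in $A$, and let $\chi$ be any Dirichlet character modulo $N$. With $\tilde\Gamma_\infty$ generated by $\left(\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),1\right)$, put

$$E_\beta(\tau,s)=\frac12\sum_{(M,\phi)\in\tilde\Gamma_\infty\backslash \mathrm{Mp}_2(\mathbb Z)}\frac{\operatorname{Im}(M\tau)^s}{\phi(\tau)^{2k}}\,\rho_A^*(M,\phi)^{-1}\mathfrak e_\beta,\qquad E_{\beta,\chi}=\sum_{\nu\,(N)^*}\chi(\nu)E_{\nu\beta}.$$

These series converge for $\operatorname{Re}(k+2s)>2$ and continue meromorphically in $s$ [Ro]. We have $E_\beta=\varphi(N)^{-1}\sum_\chi E_{\beta,\chi}$. The series $E_{\beta,\chi}$ vanishes unless $\chi(-1)=(-1)^\kappa$, which we assume from now on.

### Known results

For $\beta=0$, Bruinier–Kuss [BKs] and Bruinier–Kühn [BKn] expressed the coefficients through $L$-values and representation numbers modulo prime powers. Kudla and Yang [KY], building on [Y], evaluated the Euler factors from a Jordan decomposition. Williams [W] treated the weights $1,\frac32,2$.

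For $\beta\neq0$, the best general result I know is Schwagenscheidt's main theorem [S]. It covers $s=0$, $k\ge\frac52$ and primitive $\chi$; imprimitive characters are reduced to this case by changing the lattice. At a prime $p$ dividing $\gcd(N,N(\beta,\gamma))$, with $p^f\,\|\,N$, his Euler factor is an unevaluated sum of representation numbers of shifted lattices. It runs over an exponent and over two residues modulo $p^f$. Inserting the known formulas for representation numbers leaves these sums unevaluated.

Klimmek obtained a formula without representation numbers for even rank and square-free level (see [S, §1.3]). For Jacobi forms, see Eichler–Zagier [EZ, end of §2] and Mocanu [Mo].

A related difficulty occurs for paramodular Siegel Eisenstein series. There Pierce and Schmidt [PS] give a general formula for their ramified local quantity only for odd $p$ and quadratic characters. They find point counts of elliptic curves in it.

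### What is new

1. Theorems 1 and 2 evaluate every Euler factor, with no restriction on $L,\beta,\chi,k,s$ or $p$. They include the constant term and the coefficients of negative index.
2. Theorem 3 shows that an Euler factor contains at most one character sum other than Gauss sums. If $\chi_p^2\ne1$, the factor has at most two nonzero terms, whose possible exponents we determine.
3. Proposition 4 shows that both statements are sharp, already for classical Jacobi forms.
4. Corollary 5 extends the coefficient formula of [S], and the rationality of the coefficients of positive index, from $k\ge\frac52$ to $k\ge1$.

The twisting is taken from [EZ] and [S], and integration over Jordan blocks is the method of [Y, KY]. Our main step is to rewrite what remains as the Mellin transform of an incomplete Kloosterman integral. We evaluate that by $p$-adic stationary phase, a method going back to Salié [Sa].

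## 2. Statements

Fix $\gamma\in L'$ and $n\in\mathbb Z-Q(\gamma)$.

### 2.1 Local notation

Fix a prime $p$, with valuation $v$, and put $f=v(N)$ and $L_p=L\otimes\mathbb Z_p$. Let $\psi=\psi_p$ be the character of $\mathbb Q_p/\mathbb Z_p$ that agrees with $\mathrm e$ on $\mathbb Z[1/p]$. We use additive Haar measures, giving volume 1 to $\mathbb Z_p$ and to each lattice over which we integrate.

Write $\chi=\prod_q\chi_q$, with $\chi_q$ a character of $\mathbb Z_q^\times$, and put $\chi^{(p)}=\prod_{q\ne p}\chi_q$. For odd $p$, let $\lambda$ be the Legendre symbol, and let $\iota=1$ or $i$ according as $p\equiv1$ or $3 \pmod 4$. For $p=2$, let $\lambda(u)=(-1)^{(u^2-1)/8}$. Let $\bar l\in\{0,1\}$ denote the parity of an integer $l$.

For a character $\eta$ of $\mathbb Z_p^\times$, put

$$g(\eta,x)=\int_{\mathbb Z_p^\times}\eta(t)\psi(tx)\,dt.$$

This is a classical Gauss sum:

- If $\eta$ has conductor $p^\mu>1$, then $g(\eta,x)=0$ unless $v(x)=-\mu$. In that case $g(\eta,x)=p^{-\mu}\bar\eta(p^\mu x)G(\eta)$, where $G(\eta)=\sum_{u\,(p^\mu)^*}\eta(u)\mathrm e(u/p^\mu)$.
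- $g(1,x)$ equals $1-1/p$, $-1/p$ or $0$ according as $v(x)\ge0$, $v(x)=-1$ or $v(x)\le-2$.

### 2.2 Jordan data

A *block* is one of the following quadratic lattices $(B,q)$:

- $B=\mathbb Z_p$ with $q(x)=ux^2$, where $u\in\mathbb Z_p^\times$;
- for $p=2$ only, $B=\mathbb Z_2^2$ with $q=xy$ (sign $+$) or $q=x^2+xy+y^2$ (sign $-$).

Its dual $B'$ is $\frac12B$ in rank one and $B$ in rank two. To a block, an integer $l$ and a vector $\delta\in B\otimes\mathbb Q_p$, we attach a set $V$, a constant $C$, a character $\epsilon$ and a number $\theta$:

| Case | $V$ | $C$ | $\epsilon$ | $\theta$ |
|---|---|---|---|---|
| $l\le0$ | $p^lB'$ | $1$ | $1$ | $p^{-l}q(\delta)$ |
| $l\ge1$, $p$ odd | $B$ | $p^{-l/2}(\iota\lambda(u))^{\bar l}$ | $\lambda^l$ | $0$ |
| $l=1$, $p=2$, rank 1 | $\frac12+B$ | $1$ | $1$ | $u/8$ |
| $l\ge2$, $p=2$, rank 1 | $B$ | $(\lambda(u)/\sqrt2)^{l-1}$ | $\lambda^{l-1}$ | $u/8$ |
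| $l\ge1$, $p=2$, rank 2 | $B$ | $(\pm2)^{-l}$ | $1$ | $0$ |

Choose a Jordan decomposition $L_p=\bigoplus_iL_i$. This is an orthogonal sum in which each $(L_i,p^{-e_i}Q)$ is a block, for integers $e_i\ge0$. Put $e_*=\max e_i$. Let $L_i'$ be the dual of $L_i$ with respect to $Q$, and let $\beta_i,\gamma_i$ be the components of $\beta,\gamma$.

For $j\ge0$, apply the table to the $i$-th block with $l=j-e_i$ and $\delta=\nu\beta_i-\gamma_i$. Call the resulting data $V_{ij},C_{ij},\epsilon_{ij},\theta_{ij}$, and put

$$S_j=\{\nu\in\mathbb Z_p^\times:\nu\beta_i-\gamma_i\in V_{ij}\text{ for all }i\},\qquad C_j=p^{jm/2}\prod_iC_{ij},\qquad \epsilon_j=\prod_i\epsilon_{ij},$$

$$\Phi_j(\nu)=p^{-j}n+\sum_i\theta_{ij}=a_j\nu^2+b_j\nu+c_j.$$

Explicitly,

$$a_j=p^{-j}\sum_{e_i\ge j}Q(\beta_i),\quad b_j=-p^{-j}\sum_{e_i\ge j}(\beta_i,\gamma_i),\quad c_j=p^{-j}\Big(n+\sum_{e_i\ge j}Q(\gamma_i)\Big)+\sum_{e_i<j}\theta_{ij}.$$

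The set $S_j$ is defined by linear congruences. It is therefore empty, all of $\mathbb Z_p^\times$, or a single residue class modulo a power of $p$. Finally put

$$T_j=\int_{S_j}\chi_p(\nu)\,g(\chi_p\epsilon_j,\Phi_j(\nu))\,d\nu,\qquad z_j=\frac{\varphi(p^f)\varphi(p^j)}{(1-1/p)^2}\,C_jT_j,\qquad Z_p(X)=\sum_{j\ge0}z_jX^j. \tag{1}$$

### 2.3 The Fourier expansion

Let $\Sigma$ consist of the primes dividing $2\det L$ and, if $n\ne0$, the primes with $v_p(n)\ne0$. Write $L^\Sigma$ for a Dirichlet $L$-function without its Euler factors at $\Sigma$.

Put $D=(-1)^{m/2}\det L$ for even $m$, and $D=2(-1)^{(m+1)/2}n\det L$ for odd $m$. When $D\ne0$, let $\chi_D$ be the character of $\mathbb Q(\sqrt D)$. Define $\Lambda(w)$ as follows.

| | $m$ even | $m$ odd |
|---|---|---|
| $n\ne0$ | $\dfrac1{L^\Sigma(w,\chi\chi_D)}$ | $\dfrac{L^\Sigma(w-\frac12,\chi\chi_D)}{L^\Sigma(2w-1,\chi^2)}$ |
| $n=0$ | $\dfrac{L^\Sigma(w-1,\chi\chi_D)}{L^\Sigma(w,\chi\chi_D)}$ | $\dfrac{L^\Sigma(2w-2,\chi^2)}{L^\Sigma(2w-1,\chi^2)}$ |

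The archimedean factor is the usual Whittaker integral, continued in $s$:

$$W_n(y,s)=y^s\int_{\mathbb R}(u+iy)^{-k}|u+iy|^{-2s}\,\mathrm e(-nu)\,du.$$

**Theorem 1.** *As an identity of meromorphic Fourier coefficients,*

$$E_{\beta,\chi}(\tau,s)=2y^s\sum_{\nu\,(N)^*}\chi(\nu)\mathfrak e_{\nu\beta}+\frac{2\,\mathrm e\big(\frac{b^--b^+}8\big)}{\sqrt{|A|}}\sum_{\gamma\in A}\ \sum_{n\in\mathbb Z-Q(\gamma)}Z(\gamma,n;k+2s)\,W_n(y,s)\,\mathrm e(nx)\,\mathfrak e_\gamma,$$

*where*

$$Z(\gamma,n;w)=\Lambda(w)\prod_{p\in\Sigma}Z_p\big(\chi^{(p)}(p)p^{-w}\big).$$

*If $n\ne0$, then $Z_p$ is a polynomial of degree at most $\max(e_*+1,\ v(n)+f+3)$. If $n=0$, then $z_{j+2}=p^2z_j$ for $j\ge e_*+2$, so $(1-p^2X^2)Z_p(X)$ is a polynomial.*

It remains to evaluate $T_j$. Call $j$ *exceptional* if

$$p\text{ is odd},\qquad S_j=\mathbb Z_p^\times,\qquad \epsilon_j=1,\qquad v(a_j)=v(c_j)=-1.$$

Write $\mathrm{Kl}(u)=\sum_{x\in\mathbb F_p^\times}\mathrm e((x+ux^{-1})/p)$. In finite sums, characters are extended by zero.

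**Theorem 2.** *Drop the index $j$ and put $\eta=\chi_p\epsilon$. Call $\xi\in\mathbb Z_p^\times$ stationary if $a\ne0$ and $a\xi^2=c$. If $S$ is empty, then $T=0$. Otherwise $T$ is given as follows.*

**(a)** *Let $S=\nu_0+p^h\mathbb Z_p$ with $h\ge1$, and with $h\ge4$ if $p=2$. (If $p=2$ and $h<4$, cut $S$ into at most eight classes modulo 16 and add their contributions.)*

*If no stationary $\xi$ satisfies $2(\xi-\nu_0)\in p^h\mathbb Z_p$, then*

$$T=p^{-h}\epsilon(\nu_0)\,\mathbf 1\big[p^h(a\nu_0^2-c)\in\mathbb Z_p\big]\;g(\eta,\ a\nu_0+b+c/\nu_0).$$

*If there is such a $\xi$, write $p^{2h}a\xi=up^{-l}$ with $u$ a unit. Let $V',C',\epsilon',\theta'$ be the table data for the block $ux^2$, this $l$, and $\delta=p^{-h}(\nu_0/\xi-1)$. Then*

$$T=p^{-h}\epsilon(\nu_0)\,\mathbf 1[\delta\in V']\;C'\,g(\eta\epsilon',\ b+2a\xi+\theta').$$

**(b)** *Let $p$ be odd, $S=\mathbb Z_p^\times$, and $j$ not exceptional. If $a$ or $c$ lies in $\mathbb Z_p$, then*

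$$T=g(\epsilon,a+c)\,g(\chi_p,b).$$

*Otherwise put $l=-\min(v(a),v(c))$. Summing over the at most two stationary points,*

$$T=p^{-l/2}\sum_\xi\epsilon(\xi)\,\big(\iota\lambda(p^la\xi)\big)^{\bar l}\,g(\eta\lambda^l,\ b+2a\xi).$$

**(c)** *Let $j$ be exceptional, and let $p^\mu$ be the conductor of $\chi_p$. Then $T=0$ if $\mu\le1$ and $v(b)<-1$, and also if $\mu\ge2$ and $v(b)\ne-\mu$. Otherwise*

$$T=\begin{cases}p^{-1}\Big(\dfrac{p^2(b^2-4ac)}p\Big)+p^{-2},&\mu=0,\\[2ex] p^{-2}G(\chi_p)\displaystyle\sum_{x\in\mathbb F_p^\times}\bar\chi_p(pa\,x+pb+pc\,x^{-1}),&\mu=1,\\[3ex] p^{-1}g(\chi_p,b)\,\mathrm{Kl}(\alpha^2p^2ac),&\mu\ge2.\end{cases}$$

*The first line contains a Legendre symbol. In the last line, $\alpha\in\mathbb F_p^\times$ is defined by $\bar\chi_p(1+z/(pb))=\psi(\alpha z/p)$ for $z\in\mathbb Z_p$.*

Thus each non-exceptional $z_j$ is an explicit combination of at most two Gauss sums, or eight if $p=2$. We call the sum in the case $\mu=1$ a *Legendre sum*.

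**Theorem 3.** *For every $p$, $\gamma$ and $n$:*

1. *At most one $j$ is exceptional. If one is, then $p\mid N$ and $\beta,\gamma\in pA$, so $A$ has an element of order $p^2$.*
2. *If $\chi_p^2\ne1$, then $Z_p(X)$ has at most two nonzero terms. Their exponents are among the two numbers in (8) below.*

## 3. Proof of Theorem 1

**Lemma.** *For a block $(B,q)$, an integer $l$, any $\delta\in B\otimes\mathbb Q_p$ and $t\in\mathbb Z_p^\times$,*

$$\int_B\psi\big(tp^{-l}q(x+\delta)\big)\,dx=\mathbf 1[\delta\in V]\;C\,\epsilon(t)\,\psi(t\theta).$$

*Proof.* If $l\le0$, the integrand is $\psi(t\theta)$ times the character $x\mapsto\psi(tp^{-l}(x,\delta))$, where the pairing is that of $q$. This character is trivial exactly when $\delta\in p^lB'$.

Let $l\ge1$ and $B'=B$, which covers rows 2 and 5. Replacing $x$ by $x+p^lz$ with $z\in B$ multiplies the integrand by $\psi(t(\delta,z))$. So the integral vanishes unless $\delta\in B$, and then we may take $\delta=0$. The values follow from the classical sums

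$$\sum_{x\,(p^l)}\psi(tux^2/p^l)=p^{l/2}(\iota\lambda(tu))^{\bar l}\quad(p\text{ odd}),\qquad \sum_{x\in B/2^lB}\psi(tq(x)/2^l)=(\pm2)^l\quad(\text{rank }2).$$

Now let $p=2$ and $q=ux^2$. For $l=1$, the integrand is $\psi(tu\delta^2/2)\,\psi((\frac12+tu\delta)x)$. The integral vanishes unless $\delta\in\frac12+\mathbb Z_2$, and then $\delta^2/2\equiv\frac18 \pmod{\mathbb Z_2}$.

For $l\ge2$, translation by $2^{l-1}z$ multiplies the integrand by $\psi(tu\delta z)$, which forces $\delta\in\mathbb Z_2$. The value then follows from the classical formula, for odd $d$,

$$\sum_{x\,(2^l)}\mathrm e(dx^2/2^l)=2^{l/2}(1+i^d)\lambda(d)^l=2^{(l+1)/2}\lambda(d)^{l-1}\mathrm e(d/8).\qquad\square$$

Define

$$I_j=\int_{\mathbb Z_p^\times}\int_{\mathbb Z_p^\times}\int_{L_p}\chi_p(t\nu)\,\psi\big(tp^{-j}(Q(r+\nu\beta-\gamma)+n)\big)\,dr\,dt\,d\nu. \tag{2}$$

Applying the lemma to each block and then integrating over $t$ gives

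$$p^{jm/2}I_j=C_jT_j. \tag{3}$$

In particular, $z_j$ does not depend on the Jordan decomposition.

**Unfolding.** The central element $(-I,i)$ has order 4. By the parity assumption on $\chi$, its slash action fixes $y^s\sum_\nu\chi(\nu)\mathfrak e_{\nu\beta}$. Hence $E_{\beta,\chi}$ is twice the sum over the identity and the elements $\tilde M=(M,\sqrt{c\tau+d})$, one for each coprime bottom row $(c,d)$ with $c\ge1$.

For $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\geq1$, Shintani's formula [Sh, Prop. 1.6; BKs, Prop. 1] says that the $\mathfrak e_\gamma$-component of $\rho_A^*(\tilde M)^{-1}\mathfrak e_\beta$ is

$$\frac{\mathrm e\big(\frac{b^--b^+}8\big)}{c^{m/2}\sqrt{|A|}}\sum_{r\in L/cL}\mathrm e\Big(\frac{aQ(\beta+r)-(\gamma,\beta+r)+dQ(\gamma)}c\Big).$$

Apply Poisson summation to each class of $d$ modulo $c$. For $\operatorname{Re}w>2$ this gives the expansion in the theorem, with $Z(\gamma,n;w)$ replaced by $\sum_{c\ge1}c^{-w-m/2}K(c)$. Here

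$$K(c)=\sum_{\nu\,(N)^*}\chi(\nu)\sum_{d\,(c)^*}\ \sum_{r\in L/cL}\mathrm e\Big(\frac{\bar d\,Q(\nu\beta+r)-(\gamma,\nu\beta+r)+d(Q(\gamma)+n)}c\Big),$$

and $d\bar d\equiv1\pmod c$.

**Factorisation.** The exponential depends only on $d$ modulo $c$ and on $\nu\beta+r$ modulo $cL$. So $K(c)$ is $\varphi(N)\varphi(c)c^m$ times the average of its summand over $\nu,d\in\hat{\mathbb Z}^\times$ and $r\in L\otimes\hat{\mathbb Z}$. Since $\mathrm e=\prod_p\psi_p$ on $\mathbb Q$, this average is a product of local averages.

At $p$, write $c=p^jc'$ with $p\nmid c'$, and substitute $(\nu,r)\mapsto(d\nu,dr)$. The numerator becomes $d(Q(r+\nu\beta-\gamma)+n)$ and the character becomes $\chi_p(d\nu)$. Putting $d=c't$ shows that the local average is $\chi_p(c')(1-1/p)^{-2}I_j$. Moreover

$$\prod_p\chi_p\big(cp^{-v_p(c)}\big)=\prod_p\chi^{(p)}(p)^{v_p(c)}.$$

By (1) and (3), it follows that

$$\sum_{c\ge1}c^{-w-m/2}K(c)=\prod_pZ_p\big(\chi^{(p)}(p)p^{-w}\big).$$

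Here $z_0=1$ for $p\nmid N$, by (2). The table gives $|C_j|\le|L_p'/L_p|^{1/2}$, so $|z_j|\le p^{f+j}|L_p'/L_p|^{1/2}$. Both sides therefore converge absolutely for $\operatorname{Re}w>2$.

**Primes outside $\Sigma$.** Here $\chi_p=1$, all $e_i$ are $0$, and $\beta,\gamma\in L_p$. For $j\ge1$ the table gives

$$z_j=p^j\big(\iota^m\lambda(2^m\det L)\big)^{\bar j}\,g(\lambda^{jm},np^{-j}).$$

For $n\ne0$, this yields $Z_p=1-\chi_D(p)X$ if $m$ is even, and $Z_p=1+\chi_D(p)p^{1/2}X$ if $m$ is odd. For $n=0$, it yields respectively

$$Z_p=\frac{1-\chi_D(p)X}{1-p\chi_D(p)X},\qquad Z_p=\frac{1-pX^2}{1-p^2X^2}.$$

With $X=\chi(p)p^{-w}$, the product of these factors is $\Lambda(w)$. The expansion extends to all $s$ by continuing each Fourier coefficient.

**Large $j$.** For $j\ge e_*+2$, the set $S_j$ is independent of $j$, and $C_j,\epsilon_j$ depend only on the parity of $j$. Also $\Phi_j=p^{-j}n+\theta$ with a fixed $\theta\in\frac18\mathbb Z_p$.

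For $n=0$, this gives $z_{j+2}=p^2z_j$. If $n\neq 0$ and in addition $j>v(n)+f+3$, then $v(\Phi_j)<-f-3$. The conductor of $\chi_p\epsilon_j$ divides $p^{f+3}$, so $T_j=0$. $\square$

## 4. Proof of Theorem 2

Put $R(\nu)=\Phi(\nu)/\nu=a\nu+b+c/\nu$. We have $g(\eta,\nu x)=\bar\eta(\nu)g(\eta,x)$ and $\chi_p\bar\eta=\epsilon$. Therefore

$$T=\int_S\epsilon(\nu)\,g(\eta,R(\nu))\,d\nu=\int_{\mathbb Z_p^\times}\eta(t)\,\mathcal K(t)\,dt,\qquad \mathcal K(t)=\int_S\epsilon(\nu)\psi(tR(\nu))\,d\nu. \tag{4}$$

The character $\chi_p$ no longer appears in the inner integral $\mathcal K$.

We use one elementary fact. A map from a ball of $\mathbb Q_p$ to $\mathbb Q_p$ that multiplies all distances by the same nonzero constant is a bijection onto a ball, and it preserves normalised Haar measure. Indeed, after rescaling it induces an injection, hence a bijection, of each $\mathbb Z/p^r\mathbb Z$.

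**(a)** The character $\epsilon$ is constant on $S$.

Suppose first that no stationary $\xi$ satisfies $2(\xi-\nu_0)\in p^h\mathbb Z_p$. Every element of $\nu_0^2(1+p^h\mathbb Z_p)$ has a square root in $\nu_0(1+\frac12p^h\mathbb Z_p)$. So either $a=0$, or $c/a$ lies outside the ball $\nu_0^2(1+p^h\mathbb Z_p)$. For $\nu,\nu'\in S$, the product $\nu\nu'$ lies inside this ball. In both cases,

$$|R(\nu)-R(\nu')|_p=|\nu-\nu'|_p\,|a\nu\nu'-c|_p=|\nu-\nu'|_p\,|a\nu_0^2-c|_p.$$

Hence $R(\nu)$ is uniformly distributed on $R(\nu_0)+p^h(a\nu_0^2-c)\mathbb Z_p$, which may be a single point. This gives

$$\mathcal K(t)=p^{-h}\epsilon(\nu_0)\,\psi(tR(\nu_0))\,\mathbf 1\big[p^h(a\nu_0^2-c)\in\mathbb Z_p\big],$$

and the first formula follows from (4).

Suppose now that such a $\xi$ exists. For $\nu\in S$, the quotient $x=\nu/\xi$ lies in $1+4p\mathbb Z_p$. Let $\sqrt x$ be its square root in $1+2p\mathbb Z_p$, and put $\omega(x)=\sqrt x-1/\sqrt x$. We have the exact identity

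$$R(\xi x)=b+2a\xi+a\xi\,\omega(x)^2.$$

The map $\omega$ is an isometry on $1+4p\mathbb Z_p$. To see this, write

$$\omega(x)-\omega(x')=(x-x')\,\frac{1+1/(\sqrt x\sqrt{x'})}{\sqrt x+\sqrt{x'}},$$

and note that the numerator and denominator of the fraction both lie in $2+2p\mathbb Z_p$.

Put $x_0=\nu_0/\xi$. Since $\omega(1)=0$, the numbers $\omega(x_0)$ and $x_0-1$ have the same valuation. Either this valuation is at least $h$, or $p=2$ and it equals $h-1$. In both cases $\omega(x_0)\equiv x_0-1\pmod{p^h}$.

So $\omega(\nu/\xi)$ is uniformly distributed on $p^h(\delta+\mathbb Z_p)$, and

$$\mathcal K(t)=p^{-h}\epsilon(\nu_0)\,\psi\big(t(b+2a\xi)\big)\int_{\mathbb Z_p}\psi\big(tup^{-l}(z+\delta)^2\big)\,dz.$$

The lemma and (4) give the second formula.

**(b)** If $c\in\mathbb Z_p$, then $\mathcal K(t)=\psi(tb)\epsilon(t)g(\epsilon,a)$. If $a\in\mathbb Z_p$, the substitution $\nu\mapsto1/\nu$ gives the same with $c$ in place of $a$. Since $g(\epsilon,\cdot)$ is periodic modulo $\mathbb Z_p$, the first formula follows.

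Let $a,c\notin\mathbb Z_p$ and $l\ge2$. Apply (a) with $h=1$ to each unit class modulo $p$. If the class of $\nu_0$ contains no stationary point, then $v(a\nu_0^2-c)=-l$. This is clear when $v(a)\ne v(c)$, and follows from Hensel's lemma otherwise. Such a class contributes $0$.

For the class of a stationary point $\xi$, take $\nu_0=\xi$. The table is then used with exponent $l-2$, unit $p^la\xi$ and $\delta=0$. This gives the stated term.

If $l=1$, then $v(a)=v(c)=-1$, and $\epsilon=\lambda$ because $j$ is not exceptional. Salié's formula [Sa] states that, for $p\nmid a'c'$,

$$\sum_{x\in\mathbb F_p^\times}\lambda(x)\,\mathrm e\Big(\frac{a'x+c'x^{-1}}p\Big)=\iota\sqrt p\,\lambda(a')\sum_{a'x^2\equiv c'\,(p)}\mathrm e\Big(\frac{2a'x}p\Big).$$

Take $a'=tpa$ and $c'=tpc$. The solutions on the right lift uniquely to stationary points, so

$$\mathcal K(t)=p^{-1/2}\,\iota\,\lambda(tpa)\sum_\xi\psi\big(t(b+2a\xi)\big).$$

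As $\epsilon(\xi)\lambda(pa\xi)=\lambda(pa)$, the stated formula holds for $l=1$ too.

**(c)** Here $R(\nu)$ modulo $\mathbb Z_p$ depends only on $\nu$ modulo $p$. By (4),

$$T=p^{-1}\sum_{x=1}^{p-1}g(\chi_p,\ ax+b+c/x).$$

The vanishing statements and the case $\mu=1$ follow directly from the values of $g$.

For $\mu=0$, each summand is $\mathbf 1[pR(x)\equiv0\ (p)]-1/p$. The congruence has $1+\big(\frac{p^2(b^2-4ac)}p\big)$ solutions, which gives the formula.

For $\mu\ge2$ and $v(b)=-\mu$, we have $g(\chi_p,b+z/p)=g(\chi_p,b)\,\bar\chi_p(1+z/(pb))$ for $z\in\mathbb Z_p$. Since $v(1/(pb))=\mu-1\ge\mu/2$, the last factor is a nontrivial additive character of $z\in\mathbb F_p$. Summing over $z=pa\,x+pc/x$ gives the Kloosterman sum. $\square$

## 5. Proof of Theorem 3

**Part 1.** Let $j$ be exceptional. Since $p$ is odd, the sets $V_{ij}$ are groups, and $1,2\in S_j$. Hence $\beta_i,\gamma_i\in V_{ij}$ for all $i$. In particular, $\beta,\gamma\in L_p+p^jL_p'$, and $\beta_i\in L_i$ whenever $e_i<j$. For $j'<j$ it follows that

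$$a_{j'}=p^{j-j'}a_j+p^{-j'}\sum_{j'\le e_i<j}Q(\beta_i)\in\mathbb Z_p,$$

so $j'$ is not exceptional. This proves uniqueness.

We have $j\ge1$ because $a_0=Q(\beta)$ is integral. Thus $\beta,\gamma\in pA$. Finally $\beta\notin L_p$, since otherwise $a_j$ would be integral. So $p\mid N$.

**Part 2.** Let $p^\mu$ be the conductor of $\chi_p$. Since $\chi_p^2\ne1$, we have $\mu\ge1$, and $\mu\ge4$ if $p=2$. Also $\chi_p\lambda$ has the same conductor $p^\mu$.

*Reduction.* In (2), replace $\nu$ by $\nu+p^\mu z$ and average over $z\in\mathbb Z_p$. This shows that $I_j$ is unchanged if $L_p$ is replaced by the even lattice $L_p+\mathbb Z_pp^\mu\beta$, whose dual still contains $\beta$. The lemma allows arbitrary $\delta$, so (3) holds for the new lattice even if $\gamma$ is not in its dual. We make this replacement and choose a Jordan decomposition of the new lattice. Thus $p^\mu\beta\in L_p$.

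Put $\delta_i(\nu)=\nu\beta_i-\gamma_i$. For $0\le j\le\infty$ define

$$U_j=\{\nu\in\mathbb Z_p^\times:\delta_i(\nu)\in p^{\min(j,e_i)}L_i'\text{ for all }i\},\qquad F_j(\nu)=n+\sum_{e_i\ge j}Q(\delta_i(\nu)).$$

The sets $U_j$ decrease with $j$. Both $U_j$ and $F_j$ are independent of $j$ for $j>e_*$. The table shows that $S_j\subset U_j$.

Each $U_j$ is defined by linear congruences. So if $U_j\ne\mathbb Z_p^\times$, it lies in a single class modulo $2p\mathbb Z_p$. The set $U_0$ is empty or all of $\mathbb Z_p^\times$. If it is empty then $Z_p=0$, so assume $U_0=\mathbb Z_p^\times$.

We need three observations. First, $p^\mu\Phi_j\equiv p^{\mu-j}F_j\pmod{p\mathbb Z_p}$, because $p^\mu/8\in p\mathbb Z_p$. The support of $g(\chi_p\epsilon_j,\cdot)$ therefore gives

$$z_j\ne0\ \Longrightarrow\ p^{\mu-j}F_j(\nu)\in\mathbb Z_p^\times\ \text{ for some }\nu\in U_j. \tag{5}$$

Second, for $\nu,\nu'\in U_j$,

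$$p^{\mu-j}\big(F_j(\nu)-F_j(\nu')\big)=\frac{\nu-\nu'}2\sum_{e_i\ge j}\Big(p^\mu\beta_i,\ \frac{\delta_i(\nu)+\delta_i(\nu')}{p^j}\Big)\in\frac{\nu-\nu'}2\,\mathbb Z_p. \tag{6}$$

Indeed, in each pairing the first vector lies in $L_i$ and the second in $L_i'$.

Third, let $j\le J$ and $\nu\in U_J$. For $j\le e_i<J$ we have $\delta_i(\nu)\in p^{e_i}L_i'\subset\frac12L_i$, so $Q(\delta_i(\nu))\in\frac14p^j\mathbb Z_p$. Hence

$$p^{\mu-j}F_j(\nu)\equiv p^{\mu-j}F_J(\nu)\pmod{p\mathbb Z_p}. \tag{7}$$

Let $J_0\le\infty$ be maximal with $U_{J_0}=\mathbb Z_p^\times$, and let $J_1\le\infty$ be maximal with $U_{J_1}\ne\emptyset$. Fix any $\nu_1\in U_{J_1}$ and put

$$j_0=\mu+\min_{\nu\in\mathbb Z_p^\times}v\big(F_{J_0}(\nu)\big),\qquad j_1=\mu+v\big(F_{J_1}(\nu_1)\big). \tag{8}$$

Suppose that $z_j\ne0$. We show that $j\in\{j_0,j_1\}$.

If $U_j=\mathbb Z_p^\times$, then $j\le J_0$. For units $\nu,\nu'$ we always have $(\nu-\nu')/2\in\mathbb Z_p$. By (5) and (6), the function $p^{\mu-j}F_j$ is integral on $\mathbb Z_p^\times$ and takes a unit value. By (7), the same holds for $p^{\mu-j}F_{J_0}$. So $j=j_0$.

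If $U_j\ne\mathbb Z_p^\times$, then (6) shows that $p^{\mu-j}F_j$ is constant modulo $p$ on $U_j$. By (5), it is a unit everywhere on $U_j$, and $j\le J_1$. In particular it is a unit at $\nu_1$. By (7), $p^{\mu-j}F_{J_1}(\nu_1)$ is a unit. So $j=j_1$. $\square$

## 6. Jacobi forms and sharpness

Let $p$ be odd, $N=p^f>1$, and $\chi$ primitive modulo $N$. Take

$$L=\mathbb Z,\qquad Q(x)=N^2x^2,\qquad\beta=\frac1N,\qquad\gamma=\frac r{2N^2},\qquad n=\ell-\frac{r^2}{4N^2}\qquad(r,\ell\in\mathbb Z).$$

For $k\ge\frac52$, the theta decomposition identifies $E_{\beta,\chi}(\tau,0)$, up to a constant, with the twisted Jacobi Eisenstein series of weight $k+\frac12$ and index $N^2$ in [EZ, §2]. The pair $(\gamma,n)$ indexes its coefficient of $q^\ell\zeta^r$.

**Proposition 4.** *Let $r=pr_0$ and $p\nmid\ell$.*

1. *If $f=1$ and $p\nmid r_0^2-4\ell$, then*
$$Z_p(X)=\sqrt p\;G(\chi)\,X\sum_{x\in\mathbb F_p^\times}\bar\chi(x-r_0+\ell x^{-1}).$$
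2. *If $f\ge2$, $p\nmid r_0$, and $\chi(1+p^{f-1}z)=\mathrm e(\alpha_0z/p)$ for $z\in\mathbb Z$, then*
$$Z_p(X)=\sqrt p\;\bar\chi(-r_0)\,G(\chi)\,\mathrm{Kl}(\alpha_0^2\ell r_0^{-2})\,X.$$
3. *Let $f=1$ and $1\le v(n)<\infty$. If $\chi^2\ne1$, then $z_j\ne0$ exactly for $j=1$ and $j=v(n)+1$. If $\chi=\lambda$, then $z_j\ne0$ for all odd $j$ with $3\le j\le v(n)+1$.*

*Proof.* There is one block, with $e_1=2f$ and $u=1$. For $j\le2f$ we have $C_j=p^{j/2}$, $\epsilon_j=1$, and

$$\Phi_j=p^{-j}\big(\nu^2-r\nu/N+\ell\big),\qquad S_j=\{\nu\in\mathbb Z_p^\times:\ \nu-r/(2N)\in p^{j-f}\mathbb Z_p\}.$$

For $j>2f$ we have $S_j=S_{2f}$, $\epsilon_j=\lambda^j$ and $\Phi_j=np^{-j}$. Since $v(\Phi_0)>-f$, we get $z_0=0$. The index $1$ is exceptional, and $z_1=p^{f+3/2}T_1$ is given by Theorem 2(c).

In case 2, $S_j$ is empty for $j\ge2$, which proves the formula.

For $f=1$ and $j\ge2$, the set $S_j$ consists of the units $\nu\equiv r_0/2\pmod p$, and $\Phi_j\equiv np^{-j}\pmod{\mathbb Z_p}$ on it. So

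$$T_j=p^{-1}\chi(r_0/2)\,g(\chi\lambda^j,np^{-j}).$$

This vanishes in case 1, where $v(n)=0$. In case 3 we have $p\nmid r_0$, and the formula gives the assertions about $j\ge2$.

Finally, in case 3, $z_1$ is a nonzero multiple of the Jacobi sum $\sum_x\chi(x)\bar\chi^2(x-r_0/2)$. This has absolute value $\sqrt p$ when $\chi^2\ne1$. $\square$

Thus every Kloosterman sum $\mathrm{Kl}(u)$ with $u\ne0$ occurs as an Euler factor, up to an explicit nonzero monomial. So does every Legendre sum $\sum_x\bar\chi(ax+b+c/x)$ with $\chi\neq1$ and $ac(b^2-4ac)\ne0$ in $\mathbb F_p$. Any further evaluation in Theorem 2(c) would therefore be an evaluation of all these sums.

For $\chi=\lambda$, the sum in case 1 equals $\#E(\mathbb F_p)-p-1$ for the elliptic curve $E:y^2=x^3-r_0x^2+\ell x$; compare [PS]. Case 3 shows that the bound of two terms in Theorem 3 is attained, and that no such bound exists for quadratic characters.

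*A numerical check.* Take $N=3$ and $k=\frac52$. For $(\ell,r)=(1,5),(1,3),(2,3)$, the factor $Z_3$ equals $i\sqrt3$, $\ 3iX-9\sqrt3\,iX^2$ and $-6iX$ respectively. Formula (9) below then gives $\frac12c_\chi(\gamma,n)=-6,\,-2,\,12$. These are the coefficients of $q\zeta^5$, $q\zeta^3$ and $q^2\zeta^3$ in $\vartheta(\tau,z)^6\vartheta(\tau,2z)^3/\eta(\tau)^3$, a Jacobi form of weight 3 and index 9. Here $\vartheta$ is the odd Jacobi theta function and $\eta$ is Dedekind's function.

## 7. All weights $k\ge1$

**Corollary 5.** *Let $k\ge1$. Then $E_{\beta,\chi}(\tau,s)$ is regular at $s=0$. The terms of $E_{\beta,\chi}(\tau,0)$ with $n>0$ are $c_\chi(\gamma,n)\,\mathrm e(n\tau)\,\mathfrak e_\gamma$, where*

$$c_\chi(\gamma,n)=\frac{2(2\pi)^kn^{k-1}i^{-\kappa}}{\Gamma(k)\sqrt{|A|}}\;\Lambda(k)\prod_{p\in\Sigma}Z_p\big(\chi^{(p)}(p)p^{-k}\big). \tag{9}$$

*The function $E_{\beta,\chi}(\tau,0)$ is a holomorphic modular form, except possibly in two cases: $k=2$ with $\chi\chi_D$ principal, and $k=\frac32$ with $\chi^2$ principal.*

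*In all cases $c_\chi(\gamma,n)\in\mathbb Q(\chi)$, and $\sigma(c_\chi(\gamma,n))=c_{\sigma\circ\chi}(\gamma,n)$ for $\sigma\in\operatorname{Gal}(\mathbb Q^{\rm ab}/\mathbb Q)$. Hence the coefficients of positive index of $E_\beta(\tau,0)$ are rational.*

The regularity and holomorphy statements are of classical type, going back to Hecke. We include their short proof.

*Proof.* We use the following facts from [Mi, §7.2]. For $n\ne0$, $W_n(y,s)$ is entire in $s$. At $s=0$ it vanishes for $n<0$, and for $n>0$ it equals $\mathrm e(-k/4)(2\pi)^kn^{k-1}e^{-2\pi ny}/\Gamma(k)$. Further,

$$W_0(y,s)=\mathrm e(-k/4)\,2^{2-k-2s}\pi\,\frac{\Gamma(k+2s-1)}{\Gamma(k+s)\Gamma(s)}\,y^{1-k-s}.$$

Put $l=\lfloor k\rfloor$. The sign of $\det L$ is $(-1)^{b^-}$, so for $n>0$ we have

$$\operatorname{sgn}D=(-1)^{\kappa+l},\qquad\chi\chi_D(-1)=(-1)^l. \tag{10}$$

*Terms with $n\ne0$.* The function $\Lambda$ is regular at $w=k$ unless $k=\frac32$ and $\chi\chi_D$ is principal. In that case $\chi^2$ is principal, and $n<0$ by (10). The pole is simple and is cancelled by the zero of $W_n$. So these terms are regular at $s=0$, and (9) holds. Outside the two listed cases, the terms with $n<0$ vanish at $s=0$.

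*The term with $n=0$.* For $k>1$, the factors $Z_p$ are regular at $w=k$, and $W_0$ vanishes at $s=0$. The function $\Lambda$ is regular at $w=k$, except for a simple pole in the two listed cases. This proves regularity and holomorphy for $k>1$.

Let $k=1$, and suppose that $E_{\beta,\chi}$ had a pole at $s=0$. The pole could come only from the term proportional to $y^{-s}$. The leading Laurent coefficient would then be a nonzero constant vector that is modular of weight 1. This is impossible, since $\rho_A^*$ is unitary. So the series is regular, and its constant term at $s=0$ is independent of $y$.

*Rationality.* Let $\sigma$ act on roots of unity by the exponent $t_\sigma\in\hat{\mathbb Z}^\times$, and write $\chi^\sigma=\sigma\circ\chi$. Let $\omega$ be a monomial in $\chi^{\pm1}$ and $\chi_D$. Say that a family $x(\chi)\in\mathbb Q^{\rm ab}$ has *type* $\omega$ if, for all $\sigma$,

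$$\sigma(x(\chi))=\omega^\sigma(t_\sigma)^{-1}\,x(\chi^\sigma).$$

Types multiply. We find the types of the three factors in (9).

The product over $\Sigma$ has type $\chi$. Indeed, $p^{j(m/2-k)}$ is rational, and (2) is a rational multiple of a finite sum of roots of unity. Apply $\sigma$ to (2) and substitute $t\mapsto t/t_\sigma$.

By (10), the first factor in (9) is a rational multiple of $(2\pi i)^l\sqrt D$. The number $\sqrt D$ has type $\chi_D$.

For a primitive character $\omega$ of conductor $F$ with $\omega(-1)=(-1)^l$, the classical formula in terms of generalized Bernoulli numbers reads

$$L(l,\omega)=(-1)^{l-1}\,\frac{G(\omega)}2\Big(\frac{2\pi i}F\Big)^l\,\frac{B_{l,\bar\omega}}{l!}.$$

The Gauss sum $G(\omega)$ has type $\omega$. So $L^\Sigma(l,\omega)/(2\pi i)^l$ has type $\omega$ as well. Apply this to the primitive character inducing $\chi\chi_D$ at $l$ and, for odd $m$, to the one inducing $\chi^2$ at $2l$. For both parities of $m$, it follows that $(2\pi i)^l\Lambda(k)$ has type $\chi^{-1}\chi_D$.

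The type of $c_\chi(\gamma,n)$ is therefore $\chi\cdot\chi_D\cdot\chi^{-1}\chi_D=1$. This is the asserted Galois equivariance. Summing over $\chi$ gives the statement for $E_\beta$. $\square$
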